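\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage[margin=2.6cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{defn}[prop]{Definition}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\DX}{\mathrm{D}X}
\newcommand{\w}{\wedge}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\half}{\tfrac12}
\newcommand{\Mreg}{M_{\mathrm{reg}}}

\title{\bf Gauging Strings along Singular Foliations\\ by Cartan's Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Chatzistavrakidis, Deser, Jonke and Strobl on gauging a two-dimensional sigma model with Wess-Zumino term along a singular foliation. We collect the metric-independent couplings of the gauge field into one 2-form. Isotropy and involutivity then come from a contraction of this form and from Cartan's formula. The criterion for strict gauging follows by completing a square, which also gives the metric on the quotient. For Euclidean worldsheets this criterion is false as originally stated; we give a counterexample and prove it under an explicit bound.
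\end{abstract}

\tableofcontents

\section{Introduction}

The leaf space of a singular foliation $\cF$ of a manifold $M$ need not be a manifold, so it cannot in general serve as the target of a sigma model. To let a string move on it, one can keep the target $M$ and turn the motion along the leaves into a gauge symmetry. This requires no rigid symmetry to start from \cite{KS}.

For a background given by a metric $g$ and a closed 3-form $H$, such gaugings were characterized by Chatzistavrakidis, Deser, Jonke and Strobl \cite[Theorems 4.7 and 4.8]{CDJS}. Let $\cF$ be generated by a bundle map $\rho\colon E\to TM$. A gauging amounts to a lift of $\rho$ to $TM\oplus T^*M$ with isotropic and involutive image, together with two compatibility equations. The gauged action is a pullback of a universal one. It is strict, meaning that it reproduces a sigma model on the quotient, when the lift preserves the exactness of a certain sequence.

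The proof in \cite{CDJS}, see also \cite{CDJS2}, varies the action in components. It obtains five groups of terms, shows one of them to be redundant, and afterwards recognizes the Courant bracket in another. \v{S}evera and Strobl \cite{SS} gave the compatibility equations an intrinsic meaning for lifts of constant rank, taking the gauging theorem as an input. We know of no other proof in this generality.

Here we avoid the component calculation. We regard the differential of the string map and the gauge field as one 1-form with values in $TM\oplus E$, and the metric-independent couplings as one 2-form $\Omega$ on this bundle. The gauge directions form the graph of $\rho$. Contracting $\Omega$ with them gives isotropy, and contracting its Lie derivative with them gives the Courant bracket. The terms quadratic in the gauge field never have to be varied separately.

Several ingredients have precedents. That gauging a Wess-Zumino term is a question of horizontality and invariance is familiar for group actions \cite{HS,FS} and for Q-bundles \cite{KS2}. The splitting of a gauge transformation into a shift and a bracket appears in \cite{KSS}, following the current algebra of \cite{AS}. For Lie algebroids, our conditions \eqref{I} and \eqref{II} are those of an infinitesimally multiplicative 2-form \cite{BCWZ}; the integrated version is used for gauging in \cite{Su}. Eliminating the gauge field is standard \cite{Buscher,GSW}. The idea of deducing descent to the quotient from gauge invariance is taken from the minimally coupled case in \cite{CDJS}, and the last step of that descent occurs also in \cite{SS}. No result of these papers is used below.

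Section \ref{sec:setting} fixes the setting. Section \ref{sec:main} contains the proof, and its results are collected in Theorems \ref{main1} and \ref{main2}. For Lorentzian worldsheets we obtain the statements of \cite{CDJS} without further hypotheses. The same is true in Euclidean signature, with two exceptions: that exactness implies strictness, and that the listed gauge generators are complete. Section \ref{sec:examples} shows that these two assertions are false there in general. We prove them under the bound \eqref{bound}.

\section{The Setting}\label{sec:setting}

Let $\Sigma$ be an oriented surface without boundary, with a Euclidean or Lorentzian metric, so that $*^2=\mp1$ on 1-forms. Upper signs always refer to the Euclidean case. Let $(M,g)$ be Riemannian and $H$ a closed 3-form on $M$. For a bilinear form $T$ on a bundle over $M$, and 1-forms $Y,Y'$ on $\Sigma$ with values in its pullback by $X\colon\Sigma\to M$, we write $T(Y\w Y')=T_{AB}\,Y^A\w Y'^B$. For 1-forms on $M$ we put $\mu\vee\nu=\mu\otimes\nu+\nu\otimes\mu$ and $\mu\w\nu=\mu\otimes\nu-\nu\otimes\mu$. The ungauged model is
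\begin{equation}\label{S0}
S_0[X]=\int_\Sigma\half\, g(\dd X\w*\dd X)+\int H ,
\end{equation}
where the last term enters only through its variation $\int_\Sigma X^*\iota_{\delta X}H$.

The foliation is given by a sequence of vector bundles
\begin{equation}\label{seq}
F\stackrel{t}{\longrightarrow}E\stackrel{\rho}{\longrightarrow}TM
\end{equation}
which is exact on sections, with $\rho(\Gamma(E))$ closed under the Lie bracket. A \emph{bracket} on $E$ means an almost Lie bracket: it is skew, obeys the Leibniz rule, and satisfies $\rho[e,e']=[\rho e,\rho e']$. No Jacobi identity is assumed. In a local frame we write $[e_a,e_b]=C^c_{ab}e_c$, $\rho_a=\rho e_a$ and $\bar\rho_a=\iota_{\rho_a}g$.

The gauge field is $A\in\Omega^1(\Sigma,X^*E)$, and $\DX=\dd X-\rho A$. As in \cite{CDJS}, the action and its transformations are taken to have the form
\begin{gather}
S[X,A]=\int_\Sigma\Big(\half\, g(\DX\w*\DX)+A^a\w\alpha_a(\dd X)+\half\gamma_{ab}\,A^a\w A^b\Big)+\int H,\label{S}\\
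\delta_\epsilon X=\rho\epsilon,\qquad
\delta_\epsilon A^a=\dd\epsilon^a+C^a_{bc}A^b\epsilon^c+\epsilon^b\big(\omega^a_b(\DX)+\phi^a_b(*\DX)\big).\label{delta}
\end{gather}
Here $\alpha\colon E\to T^*M$, $e\mapsto\alpha_e$, is a bundle map, $\gamma\in\Gamma(\Lambda^2E^*)$ and $\epsilon\in\Gamma(X^*E)$. Further, $\nabla e_b=\omega_b^a\otimes e_a$ is a connection on $E$, and $\phi\in\Omega^1(M,\mathrm{End}\,E)$.\footnote{This is what makes \eqref{delta} independent of the frame. If the section $e$ in $\epsilon=fe$ is multiplied by a function $k$ on $M$, the $C$-term and the $\omega$-term gain $f\,\dd k(\rho A)\,e$ and $f\,\dd k(\DX)\,e$. Their sum is the contribution $f\,\dd(k\circ X)\,e$ required by $\dd\epsilon$.}
We write $\delta_{(\epsilon,\lambda)}$ for $\delta_\epsilon$ plus the shift $\delta A=t\lambda$, where $\lambda\in\Omega^1(\Sigma,X^*F)$.

Let $\Mreg$ be the dense open set on which the rank of $\rho$ is locally constant. There $\ker\rho=\operatorname{im}t$ holds pointwise, because each vector in $\ker\rho$ extends to a section of $\ker\rho$ supported in $\Mreg$. By the Frobenius theorem, $\Mreg$ is covered by \emph{boxes} $U=Q\times N$. These are products of two coordinate balls such that the fibers of $\pi\colon U\to Q$ are tangent to $T\cF=\rho(E)$ and have the same dimension.

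\begin{defn}
The action \eqref{S} is a \emph{gauging} if, for some bracket, $\nabla$ and $\phi$, one has $\delta_\epsilon S=0$ for all fields and all compactly supported $\epsilon$. It is \emph{strict} if each sufficiently small box about a point of $\Mreg$ admits a metric $g_Q$ and a closed 3-form $H_Q$ on $Q$ with the following property. On small discs in $\Sigma$, the map $(X,A)\mapsto\pi\circ X$ identifies the gauge classes of solutions in $U$ with the solutions of the model \eqref{S0} for $(Q,g_Q,H_Q)$.
\end{defn}

Two solutions are in the same gauge class if they are joined by a path whose velocity is always a symmetry of the form $\delta_{(\epsilon,\lambda)}$.

Finally, $TM\oplus T^*M$ carries the pairing $\iota_v\eta'+\iota_{v'}\eta$ and the Courant-Dorfman bracket
\begin{equation}\label{courant}
[v\oplus\eta,\,v'\oplus\eta']=[v,v']\oplus\big(\cL_v\eta'+\iota_{v'}(\iota_vH-\dd\eta)\big).
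\end{equation}
A choice of $\alpha$ is the same as a lift $\sigma=\rho\oplus\alpha\colon E\to TM\oplus T^*M$ of $\rho$.

\section{Gauge Invariance, Strictness and the Universal Action}\label{sec:main}

\subsection{The gauge couplings as a single 2-form}

Let $p\colon TM\oplus E\to TM$ be the projection, and put $\hat e=\rho e\oplus e$ for $e\in E$. The fields define the 1-form
\[
Z=\dd X\oplus A=\DX+\hat A .
\]
The two terms of \eqref{S} containing $\alpha$ and $\gamma$ add up to $\half\Omega(Z\w Z)$, where
\begin{equation}\label{Omega}
\Omega(u\oplus e,\;u'\oplus e')=\alpha_e(u')-\alpha_{e'}(u)+\gamma(e,e').
\end{equation}
A section $e$ of $E$ acts on sections of $TM\oplus E$ by $\cL_e(u\oplus e')=[\rho e,u]\oplus[e,e']$, and hence on all tensors. Since $\rho$ preserves brackets, we have $\cL_e\rho=0$ and $\cL_e\hat e'=\widehat{[e,e']}$. The Leibniz rule therefore gives Cartan's formula
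\begin{equation}\label{cartan}
\iota_{\hat e'}\,\cL_e=\cL_e\,\iota_{\hat e'}-\iota_{\widehat{[e,e']}}\;.
\end{equation}

\begin{prop}\label{inv}
The action \eqref{S} is invariant under \eqref{delta} if and only if
\begin{align}
\gamma(e,e')&=\alpha_{e'}(\rho e),\label{I}\\
[\sigma e,\sigma e']&=\sigma[e,e']\label{II}
\end{align}
for all sections $e,e'$, and
\begin{equation}\label{III}
\cL_{\rho_a}g=\omega_a^b\vee\bar\rho_b+\phi_a^b\vee\alpha_b,\qquad
\iota_{\rho_a}H=\dd\alpha_a-\omega_a^b\w\alpha_b\pm\phi_a^b\w\bar\rho_b .
\end{equation}
\end{prop}

\begin{proof}
By a partition of unity on $\Sigma$, it suffices to take $\epsilon=fe$ with $f\in C_c^\infty(\Sigma)$ and $e=e_a$ a member of a local frame. Put $v=\rho e$. The variation of the fields is a sum of three parts:
\begin{itemize}
\item the shift of $Z$ by $\hat e\,\dd f$, which leaves $\DX$ unchanged;
\item $f$ times the flow of $\cL_e$, that is $\delta X=fv$, $\delta(\dd X^i)=f\,\partial_jv^i\,\dd X^j$ and $\delta A^c=-fC^c_{ab}A^b$, which acts on the Lagrangian by applying $f\cL_e$ to its coefficient tensors;
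\item the shift of $A^b$ by $f\Delta^b$, where $\Delta^b=\omega_a^b(\DX)+\phi_a^b(*\DX)$.
\end{itemize}
A variation of $A$ alone gives $\delta S=\int\delta A^b\w J_b$ with $J_b=\alpha_b(\dd X)+\gamma_{bc}A^c-\bar\rho_b(*\DX)$. Hence
\begin{equation}\label{var}
\delta_\epsilon S=\int\dd f\w(\iota_{\hat e}\Omega)(Z)+\int f\Big(\half(\cL_vg)(\DX\w*\DX)+\Delta^b\w J_b+X^*\iota_vH+\half(\cL_e\Omega)(Z\w Z)\Big).
\end{equation}
After an integration by parts, invariance means that the coefficient of $f$ vanishes at each point. At a given point, $\DX$, $A$ and $\dd A$ can be prescribed independently.

\emph{The term containing $\dd A$.} By \eqref{Omega},
\[
(\iota_{\hat e}\Omega)(u\oplus e')=\alpha_e(u)+\gamma(e,e')-\alpha_{e'}(\rho e).
\]
So $\dd A$ drops out exactly when \eqref{I} holds, which we now assume. As $\gamma$ is skew, we then have
\begin{equation}\label{J}
\iota_{\hat e}\Omega=p^*\alpha_e,\qquad J_b=\alpha_b(\DX)-\bar\rho_b(*\DX).
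\end{equation}
The first integral in \eqref{var} becomes $-\int fX^*\dd\alpha_e$. With $\Theta=\iota_vH-\dd\alpha_e$ and $\Xi=\cL_e\Omega+p^*\Theta$, the coefficient of $f$ is
\begin{equation}\label{coef}
\half(\cL_vg)(\DX\w*\DX)+\Delta^b\w J_b+\half\,\Xi(Z\w Z).
\end{equation}

\emph{The terms containing $A$.} The first two terms of \eqref{coef} involve only $\DX$. In the third we insert $Z=\DX+\hat A$. By \eqref{cartan} and \eqref{J},
\[
\iota_{\hat e'}\Xi=p^*K_{e'},\qquad K_{e'}=\cL_v\alpha_{e'}+\iota_{\rho e'}\Theta-\alpha_{[e,e']},
\]
and by \eqref{courant}, $0\oplus K_{e'}=[\sigma e,\sigma e']-\sigma[e,e']$. The part of \eqref{coef} bilinear in $A$ and $\DX$ is $A^b\w K_{e_b}(\DX)$, so \eqref{II} is necessary. If \eqref{II} holds, then $\Xi$ is annihilated by every $\hat e'$, and $A$ drops out of \eqref{coef} altogether.

\emph{The remaining terms.} The form $\Omega$ vanishes on $TM$, and $\cL_e$ preserves $TM$. Thus $\Xi$ restricts to $\Theta$ there, and $\Xi(Z\w Z)=\Theta(\DX\w\DX)$. We expand $\Delta^b\w J_b$ using $*\mu\w\nu=-\mu\w*\nu$ and $*\mu\w*\nu=\pm\mu\w\nu$. Then twice \eqref{coef} equals
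\[
\big(\cL_vg-\omega_a^b\vee\bar\rho_b-\phi_a^b\vee\alpha_b\big)(\DX\w*\DX)
+\big(\Theta+\omega_a^b\w\alpha_b\mp\phi_a^b\w\bar\rho_b\big)(\DX\w\DX).
\]
The first tensor is symmetric and the second is skew. Taking $\DX$ of rank one isolates the first, so the sum vanishes identically if and only if both tensors do. This is \eqref{III}.
\end{proof}

The equations \eqref{III} are the frame components of the compatibility conditions of \cite{CDJS}, namely $\mathrm{Sym}\nabla\bar\rho=\mathrm{Sym}\langle\phi\stackrel{\otimes}{,}\alpha\rangle$ and $\iota_\rho H=\mathrm{D}\alpha\pm\langle\phi\stackrel{\w}{,}\bar\rho\rangle$.

\subsection{Field equations over the regular part}

Let $S$ be a gauging. By \eqref{I}, its Lagrangian without the Wess-Zumino term is
\begin{equation}\label{ell}
\ell=\half\, g(\DX\w*\DX)+A^a\w\alpha_a\big(\dd X-\half\rho A\big).
\end{equation}
If $\rho k=0$, then \eqref{I} also shows that $\alpha_k$ annihilates $\rho(E)$. Hence
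\begin{equation}\label{Jk}
k^aJ_a=X^*\alpha_k\qquad\text{for }\rho k=0 .
\end{equation}

Over $\Mreg$, choose a right inverse $s\colon T\cF\to E$ of $\rho$ and put $\beta=\alpha\circ s$. \emph{In Euclidean signature only}, we say that the \emph{bound} holds if $s$ can be chosen with
\begin{equation}\label{bound}
|\beta_w|<|w|\qquad\text{for all nonzero }w\in T\cF .
\end{equation}
Define $\beta^T\colon TM\to T\cF$ by $g(\beta^Ty,w)=\beta_w(y)$, and put
\[
G(y,y)=|y|^2\mp|\beta^Ty|^2 .
\]
This form is positive definite in Lorentzian signature, and in Euclidean signature under the bound.

At a point of $\Sigma$, pick a covector $\theta$ with $\theta\w*\theta\neq0$, and let $\dd X=u\,\theta$ and $A=s(v)\,\theta+s(w)*\!\theta$. Since $\beta_v(w)=-\beta_w(v)$, Eq.~\eqref{ell} gives
\begin{equation}\label{square}
\frac{2\ell}{\theta\w*\theta}=|u-v|^2\pm|w|^2-2\beta_w(u-v)=G(u-v,u-v)\pm\big|w\mp\beta^T(u-v)\big|^2 .
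\end{equation}
For $u=0$ and positive definite $G$, this is a nondegenerate quadratic form in $(v,w)$. By \eqref{I}, the part of $\ell$ quadratic in $A$ depends only on $\rho A$. Consequently:
\begin{equation}\label{hess}
\text{the null space of the Hessian of $\ell$ in $A$ is }\;T^*\Sigma\otimes\ker\rho .
\end{equation}

\begin{lemma}\label{complete}
Let $\Sigma$ be Lorentzian, or let the bound hold. At a solution with values in $\Mreg$, every solution $(\delta X,\delta A)$ of the linearized field equations with $\delta X$ tangent to $\cF$ has the form $\delta_{(\epsilon,\lambda)}$.
\end{lemma}

\begin{proof}
Put $\epsilon=s(\delta X)$. Differentiating the identity $\delta_\epsilon S=0$ at the solution shows that $\delta_\epsilon$ solves the linearized equations as well. The difference of the two variations changes only $A$, and it solves the linearization of $J=0$. By \eqref{hess} it takes values in $\ker\rho=\operatorname{im}t$.
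\end{proof}

\begin{prop}\label{strict}
A strict gauging satisfies $\alpha\circ t=0$. The converse holds if $\Sigma$ is Lorentzian or if the bound holds.
\end{prop}

\begin{proof}
Suppose $\alpha\circ t\neq0$. As $\Mreg$ is dense, there is a section $k$ with $\rho k=0$ such that $\alpha_k$ is nonzero at some point of $\Mreg$. On a small box about this point, $\alpha_k=\xi_I\,\dd q^I$ in coordinates $q^I$ of $Q$, with $\xi_1$, say, nowhere zero. By \eqref{Jk}, every solution obeys $\xi_I\,\dd X^I=0$.

Now take any $(g_Q,H_Q)$. Let $c$ be a geodesic in $Q$ with $\dot c(0)=\partial/\partial q^1$, and let $\tau$ be a local harmonic function on $\Sigma$ having a zero at which $\dd\tau\ne0$. The map $c\circ\tau$ is harmonic and has rank at most one, so it solves the model on $Q$. Each of its lifts has $\xi_I\,\dd X^I=\xi_1\,\dd\tau\neq0$ at that zero. Hence the gauging is not strict.

Conversely, let $\alpha\circ t=0$ and work in a box $U$. Then $\ell$ depends on $A$ only through $V=\rho A$. By \eqref{hess}, the equation $J=0$ has a unique solution $V=V_*$, linear in $\dd X$. For $\dd X=u\,\theta$ we read it off from \eqref{square}: $v=m(u)$ is the $G$-orthogonal projection of $u$ to $T\cF$, and $w=m'(u):=\pm\beta^T(u-m(u))$. The equation $J=0$ commutes with $*$, so in general $V_*=m(\dd X)+m'(*\dd X)$. Inserting this into $\ell$ gives
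\[
\ell\,|_{V=V_*}=\half\, h(\dd X\w*\dd X)+X^*b
\]
for a symmetric tensor $h$ and a 2-form $b$ on $U$. By \eqref{square},
\[
h(u,u)=G\big(u-m(u),\,u-m(u)\big),
\]
so $h$ is nonnegative with kernel $T\cF$.

The reduced action is thus \eqref{S0} with $(g,H)$ replaced by $(h,H+\dd b)$. Let $y$ be a vector field tangent to $\cF$. Since $S$ is stationary in $A$ at $V=V_*$, the variation of the reduced action under $\delta X=fy$ equals $\delta_{fs(y)}S=0$. Because $\iota_yh=0$, this reads
\[
\int f\Big(\half(\cL_yh)(\dd X\w*\dd X)+X^*\iota_y(H+\dd b)\Big)=0 .
\]
Therefore $\cL_yh=0$ and $\iota_y(H+\dd b)=0$. As $H+\dd b$ is closed, we conclude that $h=\pi^*g_Q$ and $H+\dd b=\pi^*H_Q$ for a Riemannian metric $g_Q$ and a closed 3-form $H_Q$.

So $(X,A)$ is a solution if and only if $\rho A=V_*$ and $\pi\circ X$ solves the model on $Q$. In particular, every solution on $Q$ lifts. Given two lifts, trivialize $\ker\rho$ over $U$ and interpolate linearly in the $N$-component of $X$ and in $A-s\rho A$, keeping $\rho A=V_*$. This is a path of solutions, and by Lemma \ref{complete} its velocity has the form $\delta_{(\epsilon,\lambda)}$. These are symmetries by \eqref{Jk}, so the two lifts are gauge equivalent.
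\end{proof}

\subsection{The main theorems}

\begin{theorem}\label{main1}
The model \eqref{S0} admits a gauging of the form \eqref{S}, \eqref{delta} along the foliation \eqref{seq} if and only if $\rho$ has a lift $\sigma=\rho\oplus\alpha$ with isotropic and involutive image, and $E$ carries $\nabla$ and $\phi$ satisfying \eqref{III}.

If the gauging is strict, then the lifted sequence
\begin{equation}\label{lifted}
\Gamma(F)\stackrel{t}{\longrightarrow}\Gamma(E)\stackrel{\sigma}{\longrightarrow}\Gamma(TM\oplus T^*M)
\end{equation}
is exact. The converse holds for Lorentzian $\Sigma$, and for Euclidean $\Sigma$ under the bound \eqref{bound}.
\end{theorem}

\begin{proof}
We apply Proposition \ref{inv}. A skew $\gamma$ satisfying \eqref{I} exists exactly when the image of $\sigma$ is isotropic, and \eqref{II} makes $\sigma(\Gamma(E))$ involutive. It remains to construct a bracket satisfying \eqref{II} when the image is isotropic and involutive.

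On an isotropic module, \eqref{courant} is skew and obeys the Leibniz rule. In a local frame we may therefore choose skew $C^c_{ab}$ with $[\sigma e_a,\sigma e_b]=C^c_{ab}\,\sigma e_c$ and extend by the Leibniz rule. Skewness, the Leibniz rule and \eqref{II} are affine conditions, so a partition of unity gives a global bracket. The $TM$-component of \eqref{II} says that $\rho$ preserves it.

On sections, $\ker\sigma\subset\ker\rho=\operatorname{im}t$. Thus \eqref{lifted} is exact if and only if $\alpha\circ t=0$, and the second part is Proposition \ref{strict}.
\end{proof}

The universal action of \cite{DSM,KSS,CDJS} is defined on bundle maps $T\Sigma\to TM\oplus T^*M$, with base map $X$ and fiber part $V\oplus W$, by
\[
S_{\mathrm{univ}}=\int_\Sigma\Big(\half\, g\big((\dd X-V)\w*(\dd X-V)\big)+W_i\w\big(\dd X^i-\half V^i\big)\Big)+\int H .
\]

\begin{theorem}\label{main2}
Every gauging is the pullback of $S_{\mathrm{univ}}$ by $(X,A)\mapsto(X,\sigma A)$. The transformation $\delta_{(\epsilon,\lambda)}$ is a symmetry whenever $\lambda^I\w t^a_I\,\alpha_a(\dd X)=0$. For a strict gauging $\lambda$ is thus arbitrary, and the set of these transformations does not depend on the bracket on $E$.

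If $\Sigma$ is Lorentzian or the bound holds, these generators are complete up to trivial and singular transformations. That is, at any solution, every infinitesimal symmetry moving $X$ along the leaves agrees with one of them on $X^{-1}(\Mreg)$.
\end{theorem}

\begin{proof}
The first claim is \eqref{ell}. By \eqref{Jk}, $\delta_{(\epsilon,\lambda)}S=\int\lambda^I\w t^a_I\,\alpha_a(\dd X)$, which gives the second. For a strict gauging we have $\sigma\circ t=0$. Two brackets differ locally by $t^a_I\,c^I_{bc}$ for some functions $c^I_{bc}$, by exactness of \eqref{seq}. Hence both satisfy \eqref{II}, and passing from one to the other shifts $\lambda^I$ by $c^I_{bc}A^b\epsilon^c$.

Completeness is Lemma \ref{complete}, since a symmetry solves the linearized field equations. The condition on $\lambda$ holds automatically at a solution, again by \eqref{Jk}.
\end{proof}

\section{Examples in Euclidean Signature}\label{sec:examples}

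In both examples $\Sigma$ is Euclidean, $g$ is the standard metric on $\R^n$, $H=0$ and $F=0$. The maps $\rho$ and $\alpha$ are constant, $\rho$ is injective, and $\sigma$ is isotropic. With $C=\omega=\phi=0$, Proposition \ref{inv} provides a gauging, and the lifted sequence is exact.

\medskip\noindent
{\bf 1.} On $\R^3$ take $\rho_1=\partial_1$, $\rho_2=\partial_2$, $\alpha_1=-\dd x^2-\dd x^3$ and $\alpha_2=\dd x^1$. Then
\[
J_1=-\DX^2-\dd X^3-*\DX^1,\qquad J_2=\DX^1-*\DX^2,
\]
and $*^2=-1$ gives $J_1+*J_2=-\dd X^3$. The transversal coordinate is constant on every solution, so the gauging is not strict.

The same identity shows that $\delta X=0$, $\delta A^1=-\dd\psi$, $\delta A^2=*\dd\psi$ is a symmetry for every compactly supported function $\psi$. It is not of the form $\delta_{(\epsilon,\lambda)}$, so completeness fails too. The step of \cite{CDJS} that breaks down is the invertibility of the operator $g(\rho_\mu,\rho_\nu)*{}+\gamma_{\mu\nu}$, which can fail when $*$ has imaginary eigenvalues.

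\medskip\noindent
{\bf 2.} On $\R^2$ take $\rho_1=\partial_1$ and $\alpha_1=\dd x^2$. Up to the exact term $\dd X^1\w\dd X^2$,
\[
\ell=\half\,(\DX^1+*\dd X^2)\w*(\DX^1+*\dd X^2).
\]
Every map $X$ is a solution for a suitable $A$, which is not true of the model \eqref{S0} for any metric on the quotient. Here $|\beta_w|=|w|$, so the inequality in \eqref{bound} cannot be replaced by $\leq$.

\end{document}
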